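\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\U}{\mathbb{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\KV}{\mathrm{K}(\mathbf{Var}_{\CC})}

\title{Virtual Classes of Representation Varieties\\ of Upper Triangular Matrices via Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulas of Hablicsek and Vogel for the virtual classes of the varieties of representations of a surface group in the upper triangular matrices of rank $2$, $3$ and $4$. The surface relation is linear in the last column of the matrices, and a double count turns this fact into a recursion on the rank. The proof uses no topological quantum field theory, no classification of conjugacy classes and no computer, and it holds in the Grothendieck ring of varieties without localization. We also correct a misprinted exponent in rank $3$ and carry the recursion on to ranks $5$ and $6$.

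\medskip\noindent
\emph{Key words:} representation variety; Grothendieck ring of varieties; semidirect product

\noindent
\emph{2020 Mathematics Subject Classification:} 14D20; 14M35; 14C30
\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be the closed oriented surface of genus $g$, and let $G$ be a complex linear algebraic group. The homomorphisms $\pi_1(\Sigma_g)\to G$ are the points of the \emph{$G$-representation variety}
\[
\X_G(\Sigma_g)=\Big\{(A_1,B_1,\dots,A_g,B_g)\in G^{2g}\ \Big|\ \prod_{i=1}^g[A_i,B_i]=1\Big\},
\]
where $[A,B]=ABA^{-1}B^{-1}$. We are interested in its virtual class, that is, its class in the Grothendieck ring of varieties $\KV$, when $G$ is the group $\U_n$ of invertible upper triangular $n\times n$ matrices.

Three methods are commonly used for invariants of this kind. The arithmetic method of Hausel and Rodr\'iguez-Villegas \cite{HRV} counts points over finite fields with the character formula of Frobenius. It yields the $E$-polynomial, but not the virtual class. The geometric method of Logares, Mu\~noz and Newstead \cite{LMN} stratifies the variety explicitly. The method of Gonz\'alez-Prieto, Logares and Mu\~noz \cite{GLM1} organizes an induction on the genus into a topological quantum field theory (TQFT).

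Hablicsek and Vogel \cite{HV} used the TQFT to determine $[\X_{\U_n}(\Sigma_g)]$ for $n=2,3,4$. In rank $4$, their proof stratifies systems of equations in $20$ variables by computer, and then diagonalizes a $16\times16$ matrix indexed by the unipotent conjugacy classes. Vogel \cite{V} streamlined this approach and reached rank $5$, still by computer. He also obtained the $E$-polynomials up to rank $10$ from a recursive computation of character degrees. For unitriangular groups, the TQFT was simplified further in \cite{GHV} by lifting characters to eigenvectors.

In this paper we fix the genus and proceed by induction on the rank. Up to scalars, $\U_{n+1}$ is the semidirect product $\CC^n\rtimes\U_n$. The lifts of a $\U_n$-representation $\rho$ to this group form a vector space, whose dimension is determined by the row vectors that $\rho$ fixes. We never describe the loci where this dimension jumps. Instead, we count the pairs consisting of a representation and a fixed row vector by choosing the vector first. There are only $n+1$ orbits of row vectors, so the class in rank $4$ is a sum of four terms, all known from lower ranks.

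The ingredients have precedents. The closest is the elementary treatment of the affine group of the line in \cite[Section 3]{GLM2}, which exploits the same linearity and amounts to the case of rank $2$. For torus knots, \cite{GLM3} likewise projects affine representations to their linear parts, and then stratifies by the dimension of the fiber. Our Lemma \ref{lem:lift} is an explicit form of the Poincar\'e duality $H^2(\Sigma_g,V)^*\cong H^0(\Sigma_g,V^*)$, familiar from the work of Goldman \cite{Go} in the case of the adjoint representation. Proposition \ref{prop:red} is modeled on the little group method of Wigner and Mackey \cite[Section 8.2]{Se}, which together with the formula of Frobenius gives the same identity for finite groups. Recursion on the last column is used by Pak and Soffer \cite{PS} to count conjugacy classes of finite unitriangular groups. What we add is a direct proof of the little group identity in $\KV$, and the observation that it replaces the whole computation of \cite{HV}. None of the cited results is needed in the proofs.

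\subsection{Main results}

Throughout, $q=[\mathbb{A}^1_\CC]$ is the class of the affine line, and we abbreviate
\[
r=q-1,\qquad t=(q-1)^{2g}.
\]

\noindent\textbf{Virtual classes of representation varieties.}
Our main purpose is to prove the following form of \cite[Theorem 1.1]{HV}. The expanded formulas appear in Theorems \ref{thm:u2}, \ref{thm:u3} and \ref{thm:u4}.

\begin{Theorem}\label{thm:main}
For every $g\ge0$, the following identities hold in $\KV$:
\begin{enumerate}
\item[$(i)$] $[\X_{\U_2}(\Sigma_g)]=q^{2g-1}\,t(t+r)$,
\item[$(ii)$] $[\X_{\U_3}(\Sigma_g)]=q^{6g-3}\,t(t+r)^2+q^{4g-1}\,rt^2$,
\item[$(iii)$] $[\X_{\U_4}(\Sigma_g)]=q^{12g-6}\,t(t+r)^3+q^{10g-4}\,rt(t+r)(2t+r)+q^{8g-2}\,rt^2(t+r)$.
\end{enumerate}
\end{Theorem}

For $g=0$ the right-hand sides are to be simplified as Laurent polynomials in $q$. They become $q^{-1}q$, $\ q^{-1}+q^{-1}r$ and $q^{-3}+q^{-3}(q^2-1)+q^{-1}r$. Each of these equals $1$, the class of the point $\X_G(\Sigma_0)$, so only $g\ge1$ requires proof.

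The statement differs from that of \cite{HV} in two ways. First, the identities are proved there after inverting $q$ and $q-1$, which loses information because $q$ is a zero divisor \cite{Bo}. We invert nothing. Second, part $(ii)$ corrects a misprinted exponent, as explained in Remark \ref{rem:misprint}.

The parabolic formulas \cite[Theorem 1.2]{HV} follow quickly from part $(i)$. For $\lambda,\mu,\nu\in\CC^*$ with $\mu\ne\nu$, put
\[
\mathcal J_\lambda=\left\{\begin{pmatrix}\lambda&b\\0&\lambda\end{pmatrix}\ \middle|\ b\ne0\right\},\qquad
\mathcal M_{\mu,\nu}=\left\{\begin{pmatrix}\mu&b\\0&\nu\end{pmatrix}\ \middle|\ b\in\CC\right\}.
\]
Given a list $Q=(\mathcal J_{\lambda_1},\dots,\mathcal J_{\lambda_k},\mathcal M_{\mu_1,\nu_1},\dots,\mathcal M_{\mu_\ell,\nu_\ell})$, let $\X_{\U_2}(\Sigma_g,Q)$ be the variety of solutions of $\prod_{i=1}^g[A_i,B_i]\prod_{j=1}^{k+\ell}C_j=1$ with $A_i,B_i\in\U_2$ and $C_j$ in the $j$-th member of $Q$.

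\begin{Theorem}\label{thm:par}
The variety $\X_{\U_2}(\Sigma_g,Q)$ is empty unless $\prod_i\lambda_i\prod_j\mu_j=\prod_i\lambda_i\prod_j\nu_j=1$. If these equalities hold, then
\[
[\X_{\U_2}(\Sigma_g,Q)]=
\begin{cases}
q^{2g-1}\,t\big((-1)^kr+tr^k\big)&\text{if }\ell=0,\\
q^{2g+\ell-1}\,t^2r^k&\text{if }\ell>0.
\end{cases}
\]
\end{Theorem}

It is conjectured in \cite[Conjecture 1.3]{HV} that $[\X_{\U_n}(\Sigma_g)]$ is always a polynomial in $q$. Our recursion confirms this by hand in two more ranks. Rank $5$ is due to Vogel \cite{V}. We know of no earlier computation of the virtual class in rank $6$.

\begin{Theorem}\label{thm:56}
For $n=5,6$ and every $g\ge0$, the class $[\X_{\U_n}(\Sigma_g)]$ lies in $\ZZ[q]\subset\KV$.
\end{Theorem}

\noindent\textbf{The moduli space and the character variety.}
Let $\mathcal M_{\U_n}(\Sigma_g)$ be the categorical quotient of $\X_{\U_n}(\Sigma_g)$ by conjugation. Taking traces gives a map $\overline\chi$ from this quotient to the character variety, whose points are the functions $\gamma\mapsto\operatorname{tr}\rho(\gamma)$ on $\pi_1(\Sigma_g)$. The remaining results \cite[Theorems 1.4 and 1.5]{HV} already have a short proof, which we recall for completeness.

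\begin{Theorem}\label{thm:moduli}
For $n\ge1$ and $g\ge0$ we have $\mathcal M_{\U_n}(\Sigma_g)\cong(\CC^*)^{2ng}$. If $n\ge2$ and $g\ge1$, then $\overline\chi$ is not an isomorphism.
\end{Theorem}

Section \ref{sec:semi} proves a reduction formula for semidirect products, and Section \ref{sec:app} applies it to upper triangular matrices. Ranks $5$ and $6$ are treated in Appendix \ref{app}, on which nothing else depends.

\section{Semidirect products and representation varieties}\label{sec:semi}

Fix $g\ge1$. We write $\X_G=\X_G(\Sigma_g)$ and
\[
R(G)=[\X_G],\qquad s=q^{2g-1}.
\]
Directly from the definition, $R(G\times H)=R(G)R(H)$ and $R(\GG_m)=t$.

\subsection{The Grothendieck ring of varieties}

Varieties are reduced and separated, but may be reducible. The ring $\KV$ is generated by their isomorphism classes, subject to $[Y]=[Z]+[Y\setminus Z]$ for $Z\subset Y$ closed, with product $[Y][Y']=[Y\times Y']$. We need one standard fact about it.

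\begin{Lemma}\label{lem:ker}
Let $M$ be a matrix of regular functions on a variety $Y$. The sets $Y_k=\{y\in Y\mid\dim\ker M(y)=k\}$ are locally closed, and
\[
\big[\{(y,v)\mid M(y)v=0\}\big]=\sum_kq^k[Y_k].
\]
\end{Lemma}

\begin{proof}
The sets $Y_k$ are given by rank conditions, so they are locally closed. Partition $Y_k$ according to which minors of $M$ vanish. On each piece, some fixed minor whose size is the rank of $M$ is invertible. By Cramer's rule, the family of kernels over that piece is its product with $\mathbb A^k$.
\end{proof}

\subsection{Lifting representations}

Let $H$ be a linear algebraic group with an algebraic representation on the space $V=\CC^d$ of column vectors. Then $H$ acts from the right on the space $V^*$ of row vectors. The semidirect product $V\rtimes H$ has multiplication $(u,A)(v,B)=(u+Av,AB)$. For $\rho=(A_1,B_1,\dots,A_g,B_g)\in\X_H$, let
\[
F_\rho=\{f\in V^*\mid fA_i=fB_i=f\text{ for all }i\}.
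\]

\begin{Lemma}\label{lem:lift}
The fiber of $\X_{V\rtimes H}\to\X_H$ over $\rho$ is the kernel of a linear map $D_\rho\colon V^{2g}\to V$ that depends regularly on $\rho$, and
\[
\dim\ker D_\rho=(2g-1)d+\dim F_\rho.
\]
\end{Lemma}

\begin{proof}
Multiplying out gives
\[
[(u,A),(v,B)]=\big((1-ABA^{-1})u+(A-ABA^{-1}B^{-1})v,\ [A,B]\big).
\]
Put $L_i=\prod_{j<i}[A_j,B_j]$. The elements $(u_i,A_i),(v_i,B_i)$ satisfy the surface relation precisely when
\[
D_\rho(u_1,v_1,\dots,u_g,v_g):=\sum_{i=1}^gL_i\big((1-A_iB_iA_i^{-1})u_i+(A_i-A_iB_iA_i^{-1}B_i^{-1})v_i\big)
\]
vanishes. By the rank--nullity theorem, it suffices to show that $\{f\in V^*\mid fD_\rho=0\}=F_\rho$.

For any $f\in V^*$ and $A,B\in H$ we have
\[
f=fABA^{-1}\ \text{ and }\ fA=fABA^{-1}B^{-1}\quad\Longleftrightarrow\quad fA=fB=f.
\]
Indeed, substituting the first equation into the second gives $fAB=f$, while the first says $fAB=fA$. Hence $fA=f$, and then $fB=f$. The converse is clear.

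It follows that $fD_\rho=0$ if and only if $fL_i$ is fixed by $A_i$ and $B_i$ for each $i$. This certainly holds for $f\in F_\rho$. Conversely, if it holds, then $fL_{i+1}=fL_i[A_i,B_i]=fL_i$ for each $i$. So all the $fL_i$ equal $fL_1=f$, and $f\in F_\rho$.
\end{proof}

\subsection{Reduction to stabilizers}

By a \emph{section} of an orbit $O=f_0H\subset V^*$ we mean a morphism $\sigma\colon O\to H$ with $f_0\sigma(f)=f$ for all $f\in O$.

\begin{Proposition}\label{prop:red}
Let $W=\{(\rho,f)\in\X_H\times V^*\mid f\in F_\rho\}$. Then
\begin{equation}\label{eq:pairs}
R(V\rtimes H)=s^d\,[W].
\end{equation}
If $V^*$ is a disjoint union of finitely many orbits $O_j=f_jH$, each with a section, and $H_j$ is the stabilizer of $f_j$, then
\begin{equation}\label{eq:orbits}
R(V\rtimes H)=s^d\sum_j[O_j]\,R(H_j).
\end{equation}
\end{Proposition}

\begin{proof}
Let $Y_k\subset\X_H$ be the locus where $\dim F_\rho=k$. Lemmas \ref{lem:ker} and \ref{lem:lift} give
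\[
[W]=\sum_kq^k[Y_k]\qquad\text{and}\qquad R(V\rtimes H)=\sum_kq^{(2g-1)d+k}[Y_k],
\]
which proves \eqref{eq:pairs}. Now project $W$ to $V^*$ instead. If $\sigma$ is a section of $O_j$ and $f\in O_j$, then $\rho$ fixes $f$ exactly when $\sigma(f)\rho\,\sigma(f)^{-1}$ fixes $f_j$. Thus $(\rho,f)\mapsto(\sigma(f)\rho\,\sigma(f)^{-1},f)$ is an isomorphism from the part of $W$ over $O_j$ onto $\X_{H_j}\times O_j$. Summing over $j$ gives \eqref{eq:orbits}.
\end{proof}

\section{Applications}\label{sec:app}

Let $P_n\subset\U_n$ be the subgroup of matrices whose last diagonal entry is $1$, and put $p_n=R(P_n)$. We have $\U_n=\GG_m\times P_n$, the first factor being the scalars, so
\[
[\X_{\U_n}(\Sigma_g)]=t\,p_n .
\]
Moreover $p_1=1$ and $P_{n+1}=\CC^n\rtimes\U_n$.

Let $e_1,\dots,e_n$ be the standard row vectors. Since $e_ih$ is the $i$-th row of $h$, the orbit $O_i=e_i\U_n$ consists of the row vectors whose first non-zero entry is in position $i$. It has class $q^{n-i}r$. A section sends $f\in O_i$ to the identity matrix with its $i$-th row replaced by $f$. The stabilizer of $e_i$ is
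\[
S_{n,i}=\{h\in\U_n\mid\text{the $i$-th row of $h$ is }e_i\}.
\]
In particular, $S_{n,n}=P_n$ and $S_{n,1}\cong\U_{n-1}$. The only other orbit is $\{0\}$, with stabilizer $\U_n$. Combining the terms of $\{0\}$ and $O_n$ in \eqref{eq:orbits}, we obtain the recursion
\begin{equation}\label{eq:rec}
p_{n+1}=s^n\Big((t+r)\,p_n+\sum_{i=1}^{n-1}q^{n-i}r\,R(S_{n,i})\Big).
\end{equation}
Theorem \ref{thm:main} consists of the cases $n=1,2,3$.

\subsection{Upper triangular $2\times2$ matrices}

For $n=1$ the sum in \eqref{eq:rec} is empty, so
\[
p_2=s(t+r).
\]
Multiplying by $t$ gives Theorem \ref{thm:main}$(i)$, which reads as follows when written out.

\begin{Theorem}\label{thm:u2}
In $\KV$ we have
\[
[\X_{\U_2}(\Sigma_g)]=q^{2g-1}(q-1)^{2g+1}\big((q-1)^{2g-1}+1\big).
\]
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:par}]
Here we allow $g=0$. Commutators in $\U_2$ have ones on the diagonal, so the two equalities are necessary. Assume that they hold.

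If $\ell>0$, the relation determines $C_{k+\ell}$ from the other matrices. The resulting matrix has diagonal $(\mu_\ell,\nu_\ell)$, so it lies in $\mathcal M_{\mu_\ell,\nu_\ell}$. The other matrices can therefore be chosen freely, and the class is $(qr^2)^{2g}r^kq^{\ell-1}$.

If $\ell=0$, we divide each $C_i$ by $\lambda_i$ and may assume that all $\lambda_i=1$. Let $x_k$ be the class in question. For $k\ge1$ the relation determines a unipotent matrix $C_k$, which lies in $\mathcal J_1$ unless the product of the other factors is $1$. Hence $x_k+x_{k-1}=(qr^2)^{2g}r^{k-1}$. The claimed polynomials satisfy the same recurrence, and the case $k=0$ is Theorem \ref{thm:main}$(i)$.
\end{proof}

\subsection{Upper triangular $3\times3$ matrices}

Since $S_{2,1}\cong\GG_m$, the case $n=2$ of \eqref{eq:rec} is
\[
p_3=s^2\big((t+r)p_2+qrt\big)=s^3(t+r)^2+qs^2\,rt.
\]
Multiplying by $t$ gives Theorem \ref{thm:main}$(ii)$, and expanding the square gives the following.

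\begin{Theorem}\label{thm:u3}
In $\KV$ we have
\begin{align*}
[\X_{\U_3}(\Sigma_g)]=q^{3g-3}(q-1)^{2g}\big(&q^{g+2}(q-1)^{2g+1}+q^{3g}(q-1)^2\\
&+q^{3g}(q-1)^{4g}+2q^{3g}(q-1)^{2g+1}\big).
\end{align*}
\end{Theorem}

\begin{Remark}\label{rem:misprint}
In \cite[Theorem 1.1(ii)]{HV}, the first term in the parentheses is printed with $q^2$ in place of $q^{g+2}$. For $g=1$ the printed formula gives $q^2(q-1)^4(q^3+q-1)$, whereas ours gives $q^3(q-1)^4(q^2+q-1)$. The latter is the value computed directly in \cite[Section 3.2]{HV}. The diagonalization in that section also leads to the exponent $g+2$, so the discrepancy is only a misprint.
\end{Remark}

\subsection{Upper triangular $4\times4$ matrices}

For $n=3$ we need two stabilizers. The first is $S_{3,1}\cong\U_2$, so $R(S_{3,1})=tp_2$. The second is
\[
S_{3,2}\xrightarrow{\ \sim\ }P_2\times P_2,\qquad
\begin{pmatrix}a&b&c\\0&1&0\\0&0&d\end{pmatrix}\longmapsto
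\left(\begin{pmatrix}a&b\\0&1\end{pmatrix},\begin{pmatrix}a/d&c/d\\0&1\end{pmatrix}\right).
\]
This map is visibly an isomorphism of varieties. It is a homomorphism because the product in $S_{3,2}$ is $(a,b,c,d)(a',b',c',d')=(aa',\,ab'+b,\,ac'+cd',\,dd')$. Hence $R(S_{3,2})=p_2^2$, and \eqref{eq:rec} becomes
\begin{align*}
p_4&=s^3\big((t+r)p_3+qr\,p_2^2+q^2r\,tp_2\big)\\
&=s^6(t+r)^3+qs^5\,r(t+r)(2t+r)+q^2s^4\,rt(t+r).
\end{align*}
Multiplying by $t$ gives part $(iii)$ and completes the proof of Theorem \ref{thm:main}. To recover the ten terms printed in \cite{HV}, expand the products and use
\[
rt(t+r)(2t+r)=2rt^3+r^3t+qrt^2+(2q-3)rt^2.
\]

\begin{Theorem}\label{thm:u4}
In $\KV$ we have
\begin{align*}
[\X_{\U_4}(\Sigma_g)]={}&q^{12g-6}\big((q-1)^{8g}+3(q-1)^{6g+1}+3(q-1)^{4g+2}+(q-1)^{2g+3}\big)\\
&+q^{10g-4}\big(2(q-1)^{6g+1}+(q-1)^{2g+3}+(2q-3)(q-1)^{4g+1}\big)\\
&+q^{10g-3}(q-1)^{4g+1}+q^{8g-2}\big((q-1)^{6g+1}+(q-1)^{4g+2}\big).
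\end{align*}
\end{Theorem}

\subsection{Moduli space of representations and character variety}

The following argument is that of \cite[Section 3.4]{HV}.

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
Let $T\subset\U_n$ be the diagonal torus. Taking diagonal parts defines a conjugation-invariant retraction $\pi$ of $\X_{\U_n}(\Sigma_g)$ onto its subvariety $T^{2g}$. Conjugation by $\operatorname{diag}(x^{n-1},\dots,x,1)$ multiplies the entry $(i,j)$ by $x^{j-i}$, so $\pi(\rho)$ lies in the closure of the orbit of $\rho$. Every invariant morphism $\varphi$ to a variety therefore equals $\varphi|_{T^{2g}}\circ\pi$, and this factorization is unique because $\pi$ is a retraction. So $T^{2g}\cong(\CC^*)^{2ng}$ is the categorical quotient.

Permuting the diagonal entries of all $2g$ matrices simultaneously preserves the character. For $n\ge2$ and $g\ge1$ this action on $T^{2g}$ is non-trivial, so $\overline\chi$ is not injective.
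\end{proof}

\appendix
\section{Virtual classes in ranks 5 and 6}\label{app}

We prove Theorem \ref{thm:56}, for which we may assume $g\ge1$. For $0\le d\le m$, let $E(m,d)=\CC^d\rtimes\U_m$, where $\U_m$ acts through its upper left $d\times d$ block, and put $c(m,d)=R(E(m,d))$. Moving the index $i$ to the last position shows that $S_{n,i}\cong E(n-1,i-1)$. So \eqref{eq:rec} gives
\begin{align*}
p_5&=s^4\big((t+r)p_4+qr\,c(3,2)+q^2r\,c(3,1)+q^3r\,c(3,0)\big),\\
p_6&=s^5\big((t+r)p_5+qr\,c(4,3)+q^2r\,c(4,2)+q^3r\,c(4,1)+q^4r\,c(4,0)\big).
\end{align*}

We apply \eqref{eq:orbits} to $E(m,d)$, with the orbits of Section \ref{sec:app} and with their sections extended by an identity block. The stabilizer of $e_j$ is
\[
\{h\in\U_m\mid h_{jj}=1\text{ and }h_{jl}=0\text{ for }j<l\le d\}.
\]
For $j=d$ it is isomorphic to $P_m$, by $h\mapsto h/h_{mm}$. For $j=1$ it is isomorphic to $E(m-1,m-d)$, by reflection in the antidiagonal followed by inversion. Hence
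\begin{gather*}
c(m,0)=tp_m,\qquad c(m,1)=s(t+r)p_m,\\
c(m,2)=s^2\big((t+r)p_m+qr\,c(m-1,m-2)\big),\\
c(4,3)=s^3\big((t+r)p_4+qr\,R(\Delta)+q^2r\,c(3,1)\big),
\end{gather*}
where $\Delta=\{h\in\U_4\mid h_{22}=1,\ h_{23}=0\}$. The formula for $c(m,2)$ reduces $c(4,2)$ to $c(3,2)$, and $c(3,2)$ to $c(2,1)$. It remains to find $R(\Delta)$.

Dividing by $h_{44}$ identifies $\Delta$ with $\CC^3\rtimes H$, where $H=\{h\in\U_3\mid h_{23}=0\}=\GG_m\times S_{3,2}$. The action on row vectors is
\[
(f_1,f_2,f_3)h=(f_1h_{11},\ f_1h_{12}+f_2h_{22},\ f_1h_{13}+f_3h_{33}),
\]
and it has five orbits:
\[
\begin{array}{c|ccccc}
\text{representative}&0&e_2&e_3&e_2+e_3&e_1\\\hline
\text{class of the orbit}&1&r&r&r^2&q^2r\\
\text{stabilizer, up to isomorphism}&H&S_{3,2}&S_{3,2}&\CC^2\rtimes\GG_m&\GG_m^2
\end{array}
\]
Diagonal matrices give sections of the first four orbits, and replacing the first row of the identity gives a section of the last. In $\CC^2\rtimes\GG_m$ the action is by scalars, so only the trivial representation fixes a non-zero row vector. Thus \eqref{eq:pairs} gives $R(\CC^2\rtimes\GG_m)=s^2(t+q^2-1)$, and \eqref{eq:orbits} gives
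\[
R(\Delta)=s^3\big((t+2r)p_2^2+r^2s^2(t+q^2-1)+q^2rt^2\big).
\]
Together, these formulas express $tp_5$ and $tp_6$ as explicit polynomials in $q$, which proves Theorem \ref{thm:56}.

As a check, setting $g=1$ and $q=2$ gives $tp_5=2^{10}\cdot61$ and $tp_6=2^{15}\cdot275$. These are the numbers of commuting pairs in $\U_5(\mathbb F_2)$ and $\U_6(\mathbb F_2)$, which have $61$ and $275$ conjugacy classes.

\end{document}
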